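\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sInvset}{\mathsf{Invset}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Steep Nonlinearities in Arbitrary Dimension]{Global Dynamics for Steep Nonlinearities in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

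\begin{document}
\maketitle

\section{Introduction}

This paper asks when a finite directed graph gives a correct account of the global dynamics of a differential equation with steep nonlinearities. The question comes from the modeling of regulatory networks. If $x_n$ is the concentration of the $n$-th species and $\gamma_n>0$ is its decay rate, the models have the form
\begin{equation}\label{eq:ode}
\dot x=-\Gamma x+f(x),\qquad x\in(0,\infty)^N,\quad \Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_N).
\end{equation}
Usually little is known about $f$, except that it changes quickly near certain thresholds and slowly elsewhere. Replacing it by a piecewise constant function gives a \emph{switching system}
\begin{equation}\label{eq:switch}
\dot x=-\Gamma x+\Lambda(x).
\end{equation}
The directions in which \eqref{eq:switch} crosses the thresholds define a \emph{state transition diagram} $\cF$. Its recurrent components, ordered by reachability, form the \emph{Morse graph}. For networks of moderate size the Morse graph can be computed over all of parameter space \cite{CGHMM}, so one would like to know what it says about \eqref{eq:ode}.

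For $N=2$ an answer was given by Gedeon, Harker, Kokubu, Mischaikow and Oka \cite{GHKMO}. They assume that there are no black walls, i.e.\ pieces of threshold lines that attract from both sides, and that $f=\Lambda$ outside collars of explicitly bounded width $\delta$. They construct a trapping region for each attractor of $\cF$ and pass from these regions to a Morse decomposition. Their proof enumerates planar configurations. They suggest that the theorem may hold in every dimension and remark that they know of no counterexample. They also leave open how to resolve the dynamics that $\cF$ does not see, and how far $f$ may deviate from $\Lambda$ outside the collars.

The most far-reaching later work that we know of is the monograph \cite{Rook}, on which the recent comparison of discrete and continuous models in \cite{CGGMR} relies. For a specific family of nonlinearities, the ramp systems, it validates a hierarchy of combinatorial models, together with their Conley indices and connection matrices. Much of it is independent of dimension. However, its finest model, the one that resolves the dynamics near equilibria, is developed only in dimensions two and three. Equilibria of steep sigmoidal systems are treated in every dimension in \cite{DGKMO}, and individual trajectories are studied by singular perturbation in \cite{IPPS}.

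Our main result is Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:counter} it says roughly the following.
\begin{itemize}
\item In every dimension, an explicit extension $\hF$ of $\cF$ determines a Morse decomposition and a lattice of trapping regions for \eqref{eq:ode}. Black walls are allowed, $f$ need not be monotone or constant anywhere, and every Morse set is located by the graph. The bounds on $f$ are explicit and cover Hill functions with large exponent.
\item If $N\le6$, or if the network has no feedback loop of length greater than five, then the extension creates no new paths between vertices of $\cF$. Thus $\cF$ itself gives correct trapping regions and a correct order, as in the plane.
\item For every $N\ge7$ this fails. There is a switching system without black walls such that, for every $\delta>0$, some smooth system with collars of width $\delta$ has a periodic orbit running through two different Morse sets of $\cF$.
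\end{itemize}
Thus the correspondence of \cite{GHKMO} between $\cF$ and trapping regions extends to dimension six and no further. The price of the generality is that for $N=2$ our bound on $\delta$ is far more conservative than theirs.

We do not construct transverse hypersurfaces. Instead we show that each solution has an itinerary in $\hF$, and Section~\ref{sec:conley} explains why this suffices. Sections~\ref{sec:switch} and~\ref{sec:constrained} define the discontinuous and continuous systems. The diagram $\hF$ is introduced in Section~\ref{sec:diagram}. Its vertices are the loop characteristic states of Snoussi and Thomas \cite{ST}. Its new edges are found by comparing an integer $k$ with a real number $k^*$. The integer is the discrete Lyapunov function of Mallet-Paret and Smith \cite{MPS}, and the expectation that such a count should govern higher dimensions is expressed in \cite[Chapter 17]{Rook}. The number $k^*$ depends on the speeds of the variables in a loop. It decides whether solutions spiral into or out of an intersection of thresholds.

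The analysis is done in Sections~\ref{sec:local} and~\ref{sec:tiles}. Over short times the network splits into trees and loops fed by trees. A local splitting into loops is used for equilibria in \cite{DGKMO}, and a related principle, that asynchronous paths are plentiful when regulatory conflicts are absent, appears for Boolean networks in \cite{NRT}. We handle the trees by shadowing and the loops by a piecewise linear function whose derivative is $2(k^*-k)$. The main theorem is stated and proved in Section~\ref{sec:theorem}, and the counterexample is given in Section~\ref{sec:counter}.

\section{Conley Theory}\label{sec:conley}

We recall the language of \cite{Conley,KMV} and then prove the statement that carries information from a graph to a flow.

\subsection{Combinatorial Conley Theory}

Let $\cF$ be a directed graph on a finite set $\cV$, with self edges allowed. We write $\sigma\leadsto\sigma'$ if there is a path, possibly of length zero, from $\sigma$ to $\sigma'$. Mutual reachability divides $\cV$ into \emph{classes}. A vertex is \emph{recurrent} if it lies on a closed path of positive length. The classes of recurrent vertices are the \emph{Morse sets} $\cM(p)$, $p\in\sP(\cF)$; every other class is a single vertex. We set $q\le p$ if there is a path from $\cM(p)$ to $\cM(q)$. The \emph{Morse graph} is the Hasse diagram of $\sP(\cF)$.

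A set $\cN\subset\cV$ is \emph{forward invariant} if no edge leaves it. Such sets form a lattice $\sInvset^+(\cF)$ under union and intersection. The attractors of $\cF$ are among them.

\subsection{Continuous Conley Theory}

Let $\varphi$ be generated by a locally Lipschitz vector field on an open subset of $\R^N$. A \emph{trapping region} is a compact forward invariant set $T$ with $\varphi(t,T)\subset\Int T$ for some $t>0$. Fix a trapping region $Q$ and let $X=\omega(Q)$. A \emph{Morse decomposition} of $X$ over a finite poset $\sP$ is a family of disjoint compact invariant sets $M(p)\subset X$ such that every other $x\in X$ satisfies $\alpha(x)\subset M(p)$ and $\omega(x)\subset M(q)$ for some $q<p$. As in \cite{GHKMO}, Morse sets may be empty. For this reason we always state where they lie.

\subsection{A Translational Theorem}

\begin{thm}\label{thm:translate}
Let $\tau>0$ and let $G(\sigma)\subset Q$, $\sigma\in\cV$, be nonempty compact sets, called tiles. Assume that the following hold for all solutions $x(t)$ in $Q$.
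\begin{enumerate}
\item[(T1)] Every closed time interval of length $\tau$ contains a time at which $x(t)$ is interior to a tile.
\item[(T2)] If $a\le b$, $x(a)\in G(\sigma)$ and $x(b)\in G(\sigma')$, then $\sigma\leadsto\sigma'$.
\item[(T3)] If $G(\sigma)$ is the only tile met by $x([0,\infty))$, then $\sigma$ is recurrent.
\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] Let $M(p)$ be the union of the full orbits in $X$ that meet only tiles $G(\sigma)$ with $\sigma\in\cM(p)$. These sets form a Morse decomposition of $X$ over $\sP(\cF)$.
\item[(ii)] For $\cN\in\sInvset^+(\cF)$ the set $T_\cN=\bigcup_{\sigma\in\cN}\varphi([0,\tau],G(\sigma))$ is a trapping region. It contains $G(\sigma)$ if $\sigma\in\cN$ and is disjoint from $G(\sigma)$ otherwise. The map $\cN\mapsto T_\cN$ is injective and preserves unions and intersections.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Define $M(\cC)$ in the same way for every class $\cC$, and let $Y_\cC=\bigcup_{\sigma\notin\cC}\Int G(\sigma)$. By (T1), a full orbit that avoids $Y_\cC$ meets tiles of $\cC$ at arbitrarily large positive and negative times. By (T2) it then meets no other tile. So $M(\cC)$ is the maximal invariant subset of $X\setminus Y_\cC$, and it is compact. These sets are disjoint by (T1). By (T3), $M(\cC)$ is empty unless $\cC$ is a Morse set.

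Let $x\in X$. By (T2) there are classes $\cC^-$ and $\cC^+$, with a path from the first to the second, such that the orbit of $x$ meets only tiles of $\cC^\pm$ for $\pm t$ large. Hence $\alpha(x)\subset M(\cC^-)$ and $\omega(x)\subset M(\cC^+)$, and both classes are Morse sets. If they coincide, then $x\in M(\cC^+)$ by (T2).

(ii) The set $T_\cN$ is compact. Let $y\in G(\sigma)$, $\sigma\in\cN$, and $t\ge\tau$. By (T1) and (T2) there are $t'\in[t-\tau,t]$ and $\sigma'\in\cN$ with $\varphi(t',y)\in\Int G(\sigma')$. Since $\varphi(t-t',\cdot)$ is an open map, $\varphi(t,y)\in\Int T_\cN$. Thus $T_\cN$ is a trapping region. The statement about tiles follows from (T2) and implies injectivity. Unions are clearly preserved. For intersections, suppose that $\varphi(t,y)=\varphi(t',y')$ with $0\le t\le t'\le\tau$, $y\in G(\sigma)$, $y'\in G(\sigma')$, $\sigma\in\cN$ and $\sigma'\in\cN'$. Then $y=\varphi(t'-t,y')$, so $\sigma\in\cN\cap\cN'$ by (T2).
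\end{proof}

\section{$N$-dimensional Switching Systems}\label{sec:switch}

Let $N\ge2$. Distances in $\R^N$ are measured in the maximum norm. Fix finite sets of \emph{thresholds} $\Theta_1,\dots,\Theta_N\subset(0,\infty)$, not all empty. A \emph{face} is a product $\sigma=\prod_n\sigma_n$ in which $\sigma_n$ is either a component of $(0,\infty)\setminus\Theta_n$ or a point of $\Theta_n$. The coordinate $n$ is called \emph{regular} in the first case and \emph{singular} in the second. A \emph{cell} is a face with no singular coordinate. We write $\cK(\sigma)$ for the set of cells whose closure contains $\sigma$.

\begin{defn}\label{def:switch}
A \emph{switching system} $\Sigma$ consists of $\Gamma$, the thresholds, a \emph{target} $o(n,\theta)\in\{1,\dots,N\}$ for each $n$ and $\theta\in\Theta_n$, and a vector $\Lambda(\kappa)\in(0,\infty)^N$ for each cell $\kappa$. We require the following.
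\begin{enumerate}
\item[(a)] If $\kappa$ and $\kappa'$ are adjacent across $x_n=\theta$, then $\Lambda_i(\kappa)=\Lambda_i(\kappa')$ for all $i\ne o(n,\theta)$.
\item[(b)] $\Phi_n(\kappa):=\Lambda_n(\kappa)/\gamma_n\notin\Theta_n$ for all $n$ and $\kappa$.
\end{enumerate}
\end{defn}

For $N=2$ the targets are the partitions $\Xi^1\cup\Xi^2$ and $\mathsf H^1\cup\mathsf H^2$ of \cite{GHKMO}. Let $2\lambda$ be the least distance between two points belonging to the same set $\Theta_n\cup\{0\}$. Put
\[
\mu=\min|\Lambda_n(\kappa)-\gamma_n\theta|>0,\qquad \rho=\max|\Lambda_n(\kappa)-\gamma_n\theta|,
\]
where the extrema are over all $n$, all cells $\kappa$ and all $\theta\in\Theta_n\cup\{0\}$. Let $\gamma_{\max}$ be the largest decay rate and $\theta_{\max}$ the largest threshold.

\begin{defn}
A \emph{loop} of length $L\ge1$ is a set $C$ of $L$ coordinates, with a choice of $\theta_n\in\Theta_n$ for $n\in C$, such that $n\mapsto n^+:=o(n,\theta_n)$ permutes $C$ cyclically. The inverse permutation is written $n\mapsto n^-$. A \emph{loop face} is a face whose singular coordinates, with their thresholds, form a disjoint union of loops. In particular every cell is a loop face.
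\end{defn}

If $n$ is a regular coordinate of a loop face $\sigma$, then $\Lambda_n$ is constant on $\cK(\sigma)$ by (a). This defines $\Lambda_n(\sigma)$ and $\Phi_n(\sigma)$.

A loop $C$ \emph{borders} a loop face $\sigma$ if, for each $n\in C$, $\sigma_n$ is an interval with endpoint $\theta_n$. Collapsing these intervals to the points $\theta_n$ gives a loop face $\sigma^C$. The $2^L$ faces that collapse to $\sigma^C$ are denoted by $\sigma(s)$, where $s\in\{\pm1\}^C$ records the signs of $x_n-\theta_n$. By (a), for $n\in C$ the nonzero number
\[
v_n(s)=\Lambda_n(\sigma(s))-\gamma_n\theta_n
\]
depends only on $s_{n^-}$. We call $v=(v_n)_{n\in C}$ the \emph{regime} of $C$ at $\sigma$, or at $\sigma^C$. A loop can have several regimes, because $v$ depends on the coordinates outside $C$.

We say that $n$ is a \emph{token} of $s$ if $s_nv_n(s)<0$, i.e.\ if $x_n$ moves towards $\theta_n$. Changing the sign $s_n$ at a token is a \emph{legal flip}. Let $k(s)$ be the number of tokens. The regime is \emph{active} if every $v_n$ takes both signs, and \emph{broken} otherwise. An active regime can be written uniquely as
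\begin{equation}\label{eq:active}
v_n(s)=\chi_nc_n(s_{n^-}-m_{n^-}),\qquad \chi_n=\pm1,\quad c_n>0,\quad |m_{n^-}|<1.
\end{equation}
In this case
\begin{equation}\label{eq:k}
k(s)=\frac12\sum_{n\in C}(1-\chi_ns_ns_{n^-}),\qquad\text{and we set}\qquad k^*=\frac12\sum_{n\in C}(1-\chi_nm_nm_{n^-}).
\end{equation}
Note that $0<k^*<L$.

\begin{defn}
In an active regime, $s$ is \emph{incoming} if $k(s)\ge k^*$ and \emph{outgoing} if $k(s)\le k^*$. In a broken regime, $s$ is \emph{incoming} if $k(s)=L$ and \emph{outgoing} if $k(s)=0$. It is \emph{neutral} if it is both incoming and outgoing. We use the same words for the face $\sigma(s)$, relative to $C$.
\end{defn}

Replacing $v$ by $-v$ replaces $k$ by $L-k$ and $k^*$ by $L-k^*$. Hence it exchanges incoming and outgoing. Our last constant $\eta\in(0,1]$ is the minimum of $1$ and all nonzero values of $|k(s)-k^*|$, over all loops, active regimes and sign vectors.

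\section{Constrained Continuous Switching Systems}\label{sec:constrained}

Let $F_\delta(x)$ be the smallest product of closed intervals that contains $\Lambda(\kappa)$ for all cells $\kappa$ with $\dist(x,\kappa)\le\delta$. For $\delta=0$ this is a set-valued extension of $\Lambda$ of the kind used in the Filippov approach; see \cite{CJG}.

\begin{defn}
A locally Lipschitz map $f\colon(0,\infty)^N\to\R^N$ is \emph{$(\delta,\epsilon)$-constrained} if, for all $x$,
\begin{equation}\label{eq:constraint}
\dist\bigl(f(x),F_\delta(x)\bigr)\le\epsilon.
\end{equation}
\end{defn}

The nonlinearities of \cite{GHKMO} satisfy \eqref{eq:constraint} with $\epsilon=0$, except on the squares where two collars cross, on which they are arbitrary. Proposition~\ref{prop:cubes} restores that freedom.

Define
\begin{equation}\label{eq:bounds}
H=\frac{4\rho}{\mu},\quad D=\frac{4NH}{\eta},\quad
\epsilon^*=\frac{\mu\eta}{4N},\quad
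\delta^*=D^{-(N^2+2N+9)}\min\Bigl\{\frac\lambda2,\frac{\mu\eta}{8N\gamma_{\max}}\Bigr\}.
\end{equation}
Then $H\ge4$ and $D\ge4NH\ge16N$. Until the end of the proof of Theorem~\ref{thm:main} we fix $0<\delta\le\delta^*$ and a $(\delta,\epsilon^*)$-constrained $f$. We use the scales
\begin{equation}\label{eq:scales}
r=D^N\delta,\quad h=D^3r,\quad R=D^2h,\quad R'=D^{N^2+N}R,\quad \ell=D^4R'=D^{N^2+2N+9}\delta,
\end{equation}
and the abbreviation $\beta=4HN^2r\le h/(16D)$.

Multiplying $\Gamma$, $\Lambda$ and $f$ by a positive constant only rescales time. It leaves $\eta$, $H$, $D$ and $\delta^*$ unchanged and multiplies $\epsilon^*$ by that constant. In the proofs we therefore assume $\rho=1/2$. Then
\begin{equation}\label{eq:small}
\mu=\frac2H,\qquad \epsilon^*+2\gamma_{\max}\ell\le\frac{\eta}{NH},\qquad \ell\le\frac\lambda2.
\end{equation}
In particular, solutions of \eqref{eq:ode} satisfy
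\begin{equation}\label{eq:speed}
|\dot x_n|\le1\quad\text{whenever}\quad\dist(x_n,\Theta_n)\le2\ell.
\end{equation}

Since $\mu/2\le f_n\le2\rho$, we can fix a cube $Q=[q^-,q^+]^N$, with $0<q^-<\lambda$ and $q^+>\theta_{\max}+\lambda$, that every solution enters and on whose boundary the vector field points strictly inward. The set $X=\omega(Q)$ is the global attractor.

\section{State Transition Diagrams}\label{sec:diagram}

\begin{defn}\label{def:diagram}
The \emph{extended state transition diagram} $\hF$ has the loop faces as vertices and the following edges.
\begin{description}
\item[Crossing] $\sigma\to\sigma'$ if the two faces differ in a single coordinate $n$, the intervals $\sigma_n$ and $\sigma'_n$ share an endpoint $\theta$, and $\Phi_n(\sigma)$ is on the same side of $\theta$ as $\sigma'_n$.
\item[Capture] $\sigma\to\sigma^C$ if $C$ borders $\sigma$ and $\sigma$ is incoming for $C$.
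\item[Release] $\sigma^C\to\sigma$ if $C$ borders $\sigma$ and $\sigma$ is outgoing for $C$.
\item[Self edge] $\sigma\to\sigma$ if $\Phi_n(\sigma)\in\sigma_n$ for every regular $n$, and every loop of singular coordinates is active at $\sigma$.
\end{description}
The \emph{state transition diagram} $\cF$ is the subgraph induced on the cells.
\end{defn}

Observe that legal flips are crossing edges.

\begin{rem}
The graph $\cF$ is the domain graph of \cite{CGHMM}, whereas the diagram of \cite{GHKMO} has walls as vertices. Without black walls the two have the same Morse graph. Indeed, the transparent and minimal vertices of \cite{GHKMO} correspond to the crossing edges and self edges of $\cF$, and they span its line graph. The remaining vertices have no predecessors.
\end{rem}

The rest of this section compares $\cF$ with $\hF$ under the following condition.
\begin{description}
\item[(L)] For each loop of length at least six, any two active regimes have the same signs $\chi_n$, and their values of $k^*$ differ by less than $2$.
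\end{description}
A loop of length $N$ has only one regime. Hence \textbf{(L)} \emph{always holds if $N\le6$}.

The first lemma is essentially the description of isolated Boolean circuits in \cite{RMCT}.

\begin{lem}\label{lem:tokens}
Fix an active regime.
\begin{enumerate}
\item[(i)] The parity of $k$ is determined by $\prod\chi_n$. Every subset of $C$ of this parity is the token set of exactly two vectors, $\pm s$. Legal flips do not increase $k$.
\item[(ii)] If $k(u)<k(s)$, or if $0<k(u)=k(s)<L$, then legal flips lead from $s$ to $u$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinate $n$ is a token exactly when $\chi_ns_ns_{n^-}=-1$. This gives the first two claims. If $L=1$, then $k$ is constant and (ii) is vacuous. If $L\ge2$, a legal flip moves a token from $n$ to $n^+$, and two tokens that meet disappear. This proves (i).

Let $0<k(s)<L$. By moving tokens into empty sites we can gather them into a block, rotate the block, and spread it into any set of the same size. We can also reach $-s$, by flipping each coordinate once in an order in which $n$ precedes $n^-$ if $n$ is a token of $s$ and follows $n^-$ otherwise. Such an order exists because these requirements do not all point the same way around the cycle, and each of its flips is legal. So all $u$ with $k(u)=k(s)$ are reached.

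If $k(s)\ge2$, we can make two tokens meet, which lowers $k$ by two. It remains to see that both vectors with $k=0$ are reached from a vector with $k=2$. For $L>2$ this holds because $s$ leads to $-s$. For $L=2$ the two legal flips give the two vectors.
\end{proof}

\begin{lem}\label{lem:meet}
Assume \textbf{\textup{(L)}}. Let $v$ and $v'$ be regimes of the same loop. Let $s$ be incoming for $v$ and let $s'$ be outgoing for $v'$. Then there is a vector $u$ such that $v$-legal flips lead from $s$ to $u$ and $v'$-legal flips lead from $u$ to $s'$.
\end{lem}

\begin{proof}
Let $A$ be the set of vectors reached from $s$ under $v$, and $A'$ the set of vectors that reach $s'$ under $v'$. If $L=1$, then $k(s)=1$ and $A$ contains both vectors. Let $L\ge2$. A flip is legal for $v'$ exactly when its inverse is legal for $-v'$. So $A'$ is the set reached under $-v'$ from the vector $s'$, which is incoming for $-v'$.

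Suppose that $v$ is broken. List the loop as $n_1,\dots,n_L$ in cyclic order, where $v_{n_1}$ has constant sign. Every coordinate is a token of $s$, so any subset of the coordinates can be flipped legally in order of decreasing subscript. Thus $A=\{\pm1\}^C$. Likewise $A'=\{\pm1\}^C$ if $v'$ is broken. We may therefore assume that both regimes are active.

Let $L\ge6$. By \textbf{(L)} the regimes have the same function $k$ and the same legal flips, and $k(s)\ge k^*(v)>k^*(v')-2\ge k(s')-2$. By parity $k(s)\ge k(s')$. If equality holds, then $0<k^*(v)\le k(s)\le k^*(v')<L$. In either case $s'\in A$ by Lemma~\ref{lem:tokens}.

Let $2\le L\le5$. We show that $|A|>2^{L-1}$. The same bound then holds for $A'$, so the sets meet. If $k$ is constant, then $L=2$, $k=1$, and $A$ contains all vectors. Suppose that $k$ is not constant. By \eqref{eq:k}, $k^*$ is the expectation of $k$ when the signs are independent with means $m_n$. Every vector has positive probability, so $k(s)\ge k^*>\min k$, and hence $k(s)\ge2$. If $k(s)=L$, then $A$ misses at most the vector $-s$. Otherwise it misses only vectors with $k\ge4$. There are none of these for $L\le3$, at most $2$ for $L=4$, and at most $10$ for $L=5$.
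\end{proof}

For $L=6$ the count fails by the narrowest margin: the sets $\{k\le2\}$ and $\{k\ge4\}$ can have $32$ elements each. This is the origin of the example in Section~\ref{sec:counter}.

\begin{prop}\label{prop:same}
Assume \textbf{\textup{(L)}} and let $\kappa$ be a cell. If $\kappa\leadsto\sigma$ in $\hF$, then $\kappa\leadsto\kappa'$ in $\cF$ for some $\kappa'\in\cK(\sigma)$. In particular, reachability between cells is the same in both graphs. Moreover, $\kappa$ is recurrent in $\hF$ if and only if it is recurrent in $\cF$.
\end{prop}

\begin{proof}
Take a path from $\kappa$ to $\sigma$ and delete its self edges. Suppose that it captures a loop $C$ from the vector $s$. If $C$ is released later, let $s'$ be the vector into which it is first released, and take $u$ from Lemma~\ref{lem:meet}. Replace the capture by the flips from $s$ to $u$, and the release by the flips from $u$ to $s'$. In the faces in between, give the coordinates of $C$ the signs $u$. If $C$ is never released, omit the capture and keep the signs $s$ to the end.

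The thresholds of $C$ do not affect $\Lambda_n$ for $n\notin C$, so the other steps are still edges. We obtain a path with one capture fewer. Repeating this gives a path in $\cF$ that ends in $\cK(\sigma)$.

Now start from a closed path through $\kappa$ that does not consist of self edges. The result has positive length unless, before the last replacement, the path was $\kappa\to\kappa^C\to\kappa$. In that case $\kappa$ is neutral for $C$, so $0<k=k^*<L$, and $\kappa$ is recurrent in $\cF$ by Lemma~\ref{lem:tokens}(ii).
\end{proof}

\section{Trees, Loops, and Local Estimates}\label{sec:local}

Fix a solution $x(t)$ of \eqref{eq:ode} on a compact interval $J$ of length at most $\ell$. Let $S$ be the set of $n$ for which $x_n$ comes within $\ell$ of some $\theta_n\in\Theta_n$ during $J$. By \eqref{eq:speed}, $z_n=x_n-\theta_n$ satisfies $|z_n|\le2\ell$ on $J$. By \eqref{eq:small}, $x_n$ stays at least $2\ell$ from all its other thresholds. The coordinates outside $S$ stay in fixed intervals, more than $\ell$ from their thresholds.

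For $i\in S$ write $o(i)=o(i,\theta_i)$, and call $i$ an \emph{input} of $o(i)$. In the resulting directed graph on $S$ each vertex has at most one outgoing edge. So each connected component contains at most one cycle, each cycle is a loop, and no edge leaves a cycle.

A vector $s\in\{\pm1\}^S$ determines a cell $\kappa(s)$. For $n\in S$ put $v_n(s)=\Lambda_n(\kappa(s))-\gamma_n\theta_n$. This depends only on the signs of the inputs of $n$, and $2/H\le|v_n|\le1/2$. As before, a flip of $s_n$ is \emph{legal} if $s_nv_n(s)<0$. By \eqref{eq:constraint} and \eqref{eq:small},
\begin{equation}\label{eq:relay}
\dist\Bigl(\dot z_n,\ \operatorname{conv}\{v_n(s): s_i=\sgn z_i\text{ whenever }|z_i|>\delta\}\Bigr)\le\frac\eta{NH}.
\end{equation}
Thus $|\dot z_n|\le1$. If all the values $v_n(s)$ in \eqref{eq:relay} have the same sign, then $\dot z_n$ has this sign and $|\dot z_n|\ge1/H$. Only these properties of $z$ are used below. They are preserved by $(t,v)\mapsto(-t,-v)$, so each lemma has a time-reversed version.

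\subsection{Trees}

The function $z_n$ may cross zero in the wrong direction while an input is in its collar. The following lemma replaces it by a nearby function that does not.

\begin{lem}\label{lem:tree}
Let $I\subset J$ be a compact interval and let $U\subset S$ contain no cycle. Assume that $|z_i|>\delta$ on $I$ for every $i\in S\setminus U$ with $o(i)\in U$. For $n\in U$ define recursively $p_n=1+\sum_{i\in U,\,o(i)=n}p_i$, so that $p_n\le N$.
\begin{enumerate}
\item[(i)] The set $\{t\in I:|z_n(t)|\le r\}$ is covered by $p_n$ closed intervals of length at most $4Hr$. The union of these sets over $n\in U$ has measure at most $\beta$.
\item[(ii)] Suppose that $|z_n|\ge r$ at both ends of $I$ for all $n\in U$. Then the final signs in $U$ are obtained from the initial signs by legal flips in $U$. A coordinate with $|z_n|\ge r$ throughout $I$ is not flipped.
\end{enumerate}
\end{lem}

\begin{proof}
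Put $E_n=2(4NH)^{p_n-1}\delta<r$. Treating inputs before their targets, we construct Lipschitz functions $y_n$ on $I$ for $n\in U$. Write $s_i(t)=\sgn y_i(t)$ for $i\in U$, and let $s_i$ be the constant sign of $z_i$ for the inputs outside $U$. The functions will have these properties.
\begin{enumerate}
\item[(1)] $|y_n-z_n|\le E_n-\delta$.
\item[(2)] The zeros of the functions $y_i$ with $o(i)=n$ cut $I$ into at most $p_n$ intervals. Almost everywhere on each of them, $\dot y_n$ has the sign of $v_n(s(t))$ and $|\dot y_n|\ge1/H$. In particular $y_n$ has at most $p_n$ zeros.
\item[(3)] No two of the functions have a common zero.
\end{enumerate}
Suppose that the inputs $i\in U$ of $n$ have been treated. Let $B$ be the union over these $i$ of the sets $\{|y_i|\le E_i\}$. By (2), $|B|\le\sum_i2Hp_iE_i\le2H(N-1)\max_iE_i$. Off $B$ we have $s_iz_i>\delta$ for all inputs of $n$, by (1). Define $\dot y_n=\dot z_n$ off $B$ and $\dot y_n=\sgn v_n(s(t))$ on $B$. Then (2) holds by \eqref{eq:relay}. Choose the initial value of $y_n$ within $\delta$ of that of $z_n$, avoiding the finitely many values that violate (3). Then $|y_n-z_n|\le\delta+2|B|$. This gives (1) if $n$ has no input in $U$. Otherwise (1) follows from $2\delta+2|B|\le4NH\max_iE_i\le E_n$.

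If $|z_n|\le r$, then $|y_n|\le2r$, so (i) follows from (2). If $|z_n|\ge r$, then $s_n=\sgn z_n$. By (2) and (3), $s(t)$ changes by one legal flip at a time. This proves (ii).
\end{proof}

\begin{lem}\label{lem:back}
Let $[t_0,t_1]\subset J$ and let $n_1,\dots,n_L\in S$ be distinct. Assume that, given the signs of the coordinates with $|z_i|>\delta$ throughout $[t_0,t_1]$, the sign of $v_{n_j}$ is determined by $s_{n_1},\dots,s_{n_{j-1}}$. Let $|z_{n_j}(t_1)|\le e$ for all $j$, and let $w>\delta$. Then at all times $t$ with $t_0\le t\le t_1-(1+H)^N(e+w)$, and for all $j$, we have $|z_{n_j}|\ge w$ and the signs of $z_{n_j}$ and $v_{n_j}$ are opposite.
\end{lem}

\begin{proof}
Put $\tau_j=((1+H)^j-1)(e+w)$. We show by induction that the conclusion for $n_j$ holds on $[t_0,t_1-\tau_j]$. On $[t_0,t_1-\tau_{j-1}]$ the earlier coordinates have constant signs and lie outside their collars. So $z_{n_j}$ moves there in a fixed direction with speed at least $1/H$. At the right endpoint $|z_{n_j}|\le e+\tau_{j-1}$. The claim follows because $\tau_j-\tau_{j-1}=H(e+\tau_{j-1}+w)$.
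\end{proof}

\subsection{Loops}

Let $W$ be a component of $S$ that contains a cycle $C$, and set
\[
d(t)=\max_{n\in C}|z_n(t)|.
\]
The function $d$ is $1$-Lipschitz. A time $t$ is \emph{clean} if $|z_n(t)|\ge r$ for all $n\in W$. At a clean time the signs $s(t)=\sgn z(t)$ on $W$ determine a regime of $C$, the number $k$, and whether the state is incoming or outgoing.

Lemma~\ref{lem:tree} applies to $U=W\setminus C$ on all of $J$. Call $i\in W\setminus C$ a \emph{feeder} if $o(i)\in C$. The numbers $p_i$ of the feeders add up to at most $N-1$. Hence the times at which some feeder has $|z_i|\le r$ are covered by at most $N-1$ closed intervals, of total length at most $\beta$. The closures of the components of the complement in $J$ are called \emph{epochs}. There are at most $N$ of them, and the regime of $C$ is constant on each.

\begin{lem}\label{lem:away}
\begin{enumerate}
\item[(i)] Let $I\subset J$ be an interval of length at most $h$ containing a time at which $d\ge2h$. Then $\{t\in I:\min_{n\in W}|z_n(t)|\le r\}$ has measure at most $\beta$.
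\item[(ii)] If $t\le t'$ are clean and $d\ge2h$ on $[t,t']$, then legal flips lead from $s(t)$ to $s(t')$. If both times lie in one epoch, no feeder is flipped.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) some $n_0\in C$ satisfies $|z_{n_0}|\ge h>r$ throughout $I$. So Lemma~\ref{lem:tree} applies to $W\setminus\{n_0\}$. For (ii), use (i) and $\beta<h/2$ to divide $[t,t']$ at clean times into intervals of length at most $h$. Then apply Lemma~\ref{lem:tree}(ii) to each of them in the same way.
\end{proof}

The next lemma explains the role of $k^*$.

\begin{lem}\label{lem:escape}
Let $t_0$ be a clean time in an epoch with active regime. Assume that $k(s(t_0))<k^*$ and $d(t_0)\ge R$. Then, for all $t\ge t_0$ in the epoch,
\[
d(t)\ge D^{-2}\bigl(d(t_0)+t-t_0\bigr).
\]
\end{lem}

\begin{proof}
In the notation of \eqref{eq:active}, put $b_n=\chi_n\chi_{n^-}m_{(n^-)^-}$ and
\[
V=\sum_{n\in C}\frac{|z_n|+b_nz_n}{c_n}.
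\]
Since $c_n(1\pm m_{n^-})\in[2/H,1/2]$, we have $c_n\in[2/H,1/2]$ and $1-|b_n|\ge4/H$. Therefore
\begin{equation}\label{eq:V}
8d/H\le V\le NHd,\qquad |\dot V|\le NH\quad\text{a.e.}
\end{equation}
A shift of the index gives $\sum\chi_nb_ns_{n^-}=\sum\chi_ns_nm_{n^-}$ and $\sum\chi_nb_nm_{n^-}=\sum\chi_nm_nm_{n^-}$. Hence
\begin{equation}\label{eq:identity}
\sum_{n\in C}\frac{s_n+b_n}{c_n}\,v_n(s)=\sum_{n\in C}\chi_ns_ns_{n^-}-\sum_{n\in C}\chi_nm_nm_{n^-}=2\bigl(k^*-k(s)\bigr).
\end{equation}
Each coefficient $(s_n+b_n)/c_n$ has modulus at most $H$. By \eqref{eq:relay} and the definition of $\eta$, it follows that $\dot V\ge2\eta-\eta=\eta$ at every clean time of the epoch at which $k<k^*$.

Let $t_j=t_0+jh$. Assume inductively that $t_j$ is in the epoch, that $d\ge2h$ on $[t_0,t_j]$, and that $V(t_j)\ge V(t_0)+j\eta h/2$. For $t\in[t_j,t_{j+1}]$ in the epoch, \eqref{eq:V} gives
\[
d(t)\ge\frac{V(t_j)}{NH}-h\ge\frac{128\,d(t_0)}{D^2}+\frac{2jh}{D}-h.
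\]
Since $d(t_0)\ge D^2h$, the right side is at least $2h$ and at least $D^{-2}(d(t_0)+t-t_0)$. By Lemmas~\ref{lem:away}(ii) and~\ref{lem:tokens}(i), $k<k^*$ at all such $t$ that are clean. If $t_{j+1}$ is in the epoch, Lemma~\ref{lem:away}(i) now gives
\[
V(t_{j+1})-V(t_j)\ge\eta(h-\beta)-NH\beta\ge\eta h/2,
\]
where we used $NH=\eta D/4$ and $\beta\le h/(16D)$. This completes the induction.
\end{proof}

\begin{lem}\label{lem:capture}
If $a<a'$, $d(a)\ge R'$ and $d(a')\le R$, then the state is incoming at some clean time in $[a,a']$.
\end{lem}

\begin{proof}
Suppose not, and put $d^+=\max\{d,R\}$. We claim that
\begin{equation}\label{eq:factor}
d^+(t_0)\le4D^Nd^+(t_1)
\end{equation}
whenever $t_0<t_1$ lie in $[a,a']$ and in one epoch.

First let the regime be active. If $d(t_0)\le R+h$ or $t_1-t_0\le h$, then $d^+(t_0)\le2d^+(t_1)$. Otherwise Lemma~\ref{lem:away}(i) provides a clean time in $[t_0,t_0+h]$. At this time $d\ge R$, and $k<k^*$ by assumption. Lemma~\ref{lem:escape} gives $d(t_0)\le h+D^2d(t_1)$, which implies \eqref{eq:factor}.

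Now let the regime be broken. List $C$ in cyclic order, starting where $v_n$ has constant sign, and apply Lemma~\ref{lem:back} with $e=d(t_1)$ and $w=r$. Any time in $[t_0,\,t_1-(1+H)^N(d(t_1)+r)]$ at which $|z_n|\ge r$ for all $n\in W\setminus C$ is then clean and incoming. There is no such time, so by Lemma~\ref{lem:tree}(i)
\[
t_1-t_0\le(1+H)^N(d(t_1)+r)+\beta.
\]
Since $d(t_0)\le d(t_1)+t_1-t_0$, we again obtain \eqref{eq:factor}.

Across each of the at most $N-1$ intervals outside the epochs, $d^+$ changes by at most $\beta$, and hence by a factor of at most $2$. Altogether $R'\le(8D^N)^NR<D^{N^2+N}R$. This contradicts \eqref{eq:scales}.
\end{proof}

\section{Constructing Tiles for Constrained Switching Systems}\label{sec:tiles}

We now define the tiles and verify the hypotheses of Theorem~\ref{thm:translate} for $\hF$, with $\tau=\ell$. For a loop $C$ let $d_C(x)=\max_{n\in C}|x_n-\theta_n|$.

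\begin{defn}\label{def:tile}
The \emph{tile} $G(\sigma)$ of a loop face $\sigma$ is the set of $x\in Q$ such that
\begin{enumerate}
\item[(G1)] $d_C(x)\le R$ for each loop $C$ of singular coordinates of $\sigma$;
\item[(G2)] $x_n\in\sigma_n$ and $\dist(x_n,\Theta_n)\ge r$ for each regular coordinate $n$;
\item[(G3)] $d_C(x)\ge R'$ for each loop $C$ that borders $\sigma$ and for which $\sigma$ is not neutral.
\end{enumerate}
\end{defn}

The tile is compact. It contains every point of $\sigma\cap Q$ whose regular coordinates are at least $R'$ from their thresholds, so it is nonempty. In particular, the tile of a cell $\kappa$ fills $\kappa\cap Q$ up to a margin of width $R'$.

\begin{prop}\label{prop:T1}
Let $x(t)$ be a solution in $Q$ on an interval $J$ of length $\ell$. The times at which $x(t)$ is not interior to a tile have measure at most $\ell/(2H)$. In particular \textup{(T1)} holds.
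\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:local} and discard the initial time and three further kinds of times.

(a) Discard the times at which some $n\in S$ that is not on a cycle has $|z_n|\le r$. By Lemma~\ref{lem:tree}(i) they have measure at most $\beta$.

(b) For each cycle $C$, discard the times at which $d_C\ge R$ and some $n\in C$ has $|z_n|\le r$. By Lemma~\ref{lem:away}(i) their total measure is at most $N\beta(\ell/h+1)\le N\ell/(8D)\le\ell/(32H)$.

(c) For each cycle $C$, discard the times outside its epochs, and the clean times at which $R\le d_C\le R'$ and the state is not neutral. In an active epoch, Lemma~\ref{lem:escape} shows that the latter times with $k<k^*$ form a set of diameter at most $D^2R'$. Its time-reversed version shows the same for $k>k^*$. In a broken epoch some $z_n$, $n\in C$, is monotone with speed at least $1/H$, so $d_C\le R'$ for a time at most $2HR'\le2D^2R'$.

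The times in (a) and (c) have measure at most
\[
(N+1)\beta+2N^2D^2R'\le3N^2\ell/D^2\le3\ell/(16H^2).
\]
So less than $\ell/(2H)$ has been discarded in all.

At a remaining time $t$ we have $x(t)\in\Int Q$. Let $\sigma$ be the loop face in which exactly the cycles with $d_C<R$ are collapsed, and whose other factors contain $x_n(t)$. Then (G1) holds strictly, and so does (G2) by (a) and (b). A loop that borders $\sigma$ and has $d_C\le R'$ is a cycle of $S$ with $d_C\ge R$. By (c), $\sigma$ is neutral for it. So (G3) holds strictly as well.
\end{proof}

\begin{prop}\label{prop:T2}
Property \textup{(T2)} holds.
\end{prop}

\begin{proof}
Let $x(a)\in G(\sigma)$ and $x(b)\in G(\sigma')$. If $b-a>\ell$, then by Proposition~\ref{prop:T1} the solution is in a tile at some time in $[a+\ell/2,a+\ell]$. So it suffices to treat $J=[a,b]$ with $b-a\le\ell$.

The faces $\sigma$ and $\sigma'$ agree outside $S$, and their singular coordinates form cycles of $S$. Whether a flip, capture or release within one component of $S$ is an edge of $\hF$ does not depend on the other components. We may therefore change $\sigma$ into $\sigma'$ one component $W$ at a time. If $W$ has no cycle, this is done by Lemma~\ref{lem:tree}(ii).

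Let $W$ contain the cycle $C$. If $d>R$ on $J$, then $C$ is collapsed in neither face, both endpoints are clean, and Lemma~\ref{lem:away}(ii) applies. Otherwise let $a'\le b'$ be the first and last times at which $d\le R$.

Call $t$ \emph{good} if $|z_n(t)|\ge r$ for all $n\in W\setminus C$. For such $t$ let $\sigma_t$ be the state of $W$ in which $C$ is collapsed and the other coordinates have the signs of $z(t)$. We claim that $\sigma$ leads to $\sigma_{a''}$ for some good $a''\in[a,a']$.
\begin{enumerate}
\item \emph{Assume $C$ is collapsed in $\sigma$.} Take $a''=a$.
\item \emph{Assume $\sigma$ is neutral for $C$.} Take $a''=a$ and use the capture edge.
\item \emph{Assume neither holds.} Then $a$ is clean and $d(a)\ge R'$ by (G3). Lemma~\ref{lem:capture} gives a clean $a''\in[a,a']$ at which the state is incoming. Since $d\ge R$ on $[a,a']$, Lemma~\ref{lem:away}(ii) leads from $s(a)$ to $s(a'')$. A capture edge then leads to $\sigma_{a''}$.
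\end{enumerate}
By time reversal there is a good $b''\in[b',b]$ such that $\sigma_{b''}$ leads to $\sigma'$. Finally, Lemma~\ref{lem:tree}(ii), applied to $W\setminus C$ on $[a'',b'']$, gives crossing edges from $\sigma_{a''}$ to $\sigma_{b''}$.
\end{proof}

By \eqref{eq:speed} and $R\le\ell$,
\begin{equation}\label{eq:near}
\varphi([0,\ell],G(\sigma))\ \text{lies within distance $2\ell$ of $\sigma$}.
\end{equation}

\begin{prop}\label{prop:T3}
Property \textup{(T3)} holds.
\end{prop}

\begin{proof}
Suppose that $x([0,\infty))$ meets only the tile $G(\sigma)$ and that $\sigma$ has no self edge. Then some regular $n$ has $\Phi_n(\sigma)\notin\sigma_n$, or some loop of $\sigma$ is broken. In both cases there is a coordinate $n$ such that $\Phi_n(\kappa)>\sup\sigma_n$ for all $\kappa\in\cK(\sigma)$, or $\Phi_n(\kappa)<\inf\sigma_n$ for all such $\kappa$. The two alternatives are symmetric, so assume the first and put $\theta=\sup\sigma_n\in\Theta_n$.

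On $G(\sigma)$ we have $x_n\le\theta+R$, and every cell within distance $\delta$ belongs to $\cK(\sigma)$. So $\dot x_n\ge1/H$ there, by \eqref{eq:small}. For all $t\ge\ell$, (T1) and \eqref{eq:near} give $x_n\le\theta+2\ell$, and hence $\dot x_n\ge-1$. By Proposition~\ref{prop:T1}, over each later interval of length $\ell$ the coordinate $x_n$ gains at least
\[
\frac\ell H\Bigl(1-\frac1{2H}\Bigr)-\frac\ell{2H}>0.
\]
This is impossible, because $x_n$ is bounded.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:theorem}

We now state and prove the main result, and then give two extensions.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a switching system in dimension $N\ge2$, and let $\cF$ and $\hF$ be given by Definition~\ref{def:diagram}. Let $\delta^*$, $\epsilon^*$ and $D$ be as in \eqref{eq:bounds}, let $0<\delta\le\delta^*$, and put $\ell=D^{N^2+2N+9}\delta$. Let $f$ be $(\delta,\epsilon^*)$-constrained and let $X$ be the global attractor of \eqref{eq:ode}.
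\begin{enumerate}
\item[(i)] There is a Morse decomposition of $X$ over $\sP(\hF)$. The Morse set $M(p)$ lies within $2\ell$ of the union of the faces in $\cM(p)$, and it is disjoint from the tiles of all other faces.
\item[(ii)] There is an injective map $\cN\mapsto T_\cN$ from $\sInvset^+(\hF)$ to trapping regions that preserves unions and intersections. The region $T_\cN$ contains the tiles of $\cN$, is disjoint from all other tiles, and lies within $2\ell$ of the union of the faces in $\cN$.
\item[(iii)] Assume that $N\le6$ or, more generally, that \textbf{\textup{(L)}} holds. Then inclusion of Morse sets identifies $\sP(\cF)$, with its order, with the subposet of those $p\in\sP(\hF)$ for which $\cM(p)$ contains a cell. Each $\cN\in\sInvset^+(\cF)$ has a trapping region $T'_\cN$ that contains the tiles of its cells, is disjoint from the tiles of all other cells, and lies within $2\ell$ of the union of its cells. Furthermore,
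\[
T'_\emptyset=\emptyset,\qquad T'_{\cN\cup\cN'}=T'_\cN\cup T'_{\cN'},\qquad T'_{\cN\cap\cN'}\subset T'_\cN\cap T'_{\cN'}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{prop:T1}, \ref{prop:T2} and \ref{prop:T3} verify the hypotheses of Theorem~\ref{thm:translate} with $\tau=\ell$. This gives (i) and (ii), where the distance bounds follow from (T1) and \eqref{eq:near}.

The first claim of (iii) follows from Proposition~\ref{prop:same}. For $\cN\in\sInvset^+(\cF)$ let $\widehat\cN$ be the set of faces reachable from $\cN$ in $\hF$, and put $T'_\cN=T_{\widehat\cN}$. By Proposition~\ref{prop:same}, every face in $\widehat\cN$ lies in the closure of a cell of $\cN$. In particular $\widehat\cN$ contains no new cells. The map $\cN\mapsto\widehat\cN$ preserves unions, so the remaining claims follow from (ii).
\end{proof}

\begin{rem}
The relations in (iii) are those established for the planar trapping regions in \cite{GHKMO}. There the Morse sets are indexed by $\sP(\cF)$ together with one top element, which collects the dynamics outside the largest trapping region. A linear extension of $\sP(\cF)$ gives a nested sequence of regions $T'_\cN$, and hence a Morse decomposition with that index set. Part (i) is more precise. It retains the partial order, and it gives separate nodes to saddles and repelling walls wherever $\hF$ distinguishes them from the Morse sets of $\cF$.
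\end{rem}

Our first extension concerns Hill functions. Put $\psi_\theta(y)=y^\nu/(\theta^\nu+y^\nu)$, with $\psi_0=1$ and $\psi_\infty=0$. Writing $\kappa_n=(\kappa_n^-,\kappa_n^+)$, define
\begin{equation}\label{eq:hill}
f(x)=\sum_\kappa\Lambda(\kappa)\prod_{n=1}^N\bigl(\psi_{\kappa_n^-}(x_n)-\psi_{\kappa_n^+}(x_n)\bigr).
\end{equation}
If each $\Lambda_n$ is built by sums and products from step functions of distinct variables, then \eqref{eq:hill} is the result of replacing each step function by the corresponding Hill function.

\begin{cor}
Theorem~\ref{thm:main} applies to \eqref{eq:hill} whenever $0<\delta\le\delta^*$ and
\[
\nu\ge\frac{\log(2N\rho/\epsilon^*)}{\log(1+\delta/\theta_{\max})}.
\]
\end{cor}

\begin{proof}
The products in \eqref{eq:hill} are nonnegative and sum to one. Put $w=(1+\delta/\theta_{\max})^{-\nu}$. We have $1-\psi_\theta(y)\le w$ if $\theta<y-\delta$, and $\psi_\theta(y)\le w$ if $\theta>y+\delta$. So the cells farther than $\delta$ from $x$ have total weight at most $2Nw$. Since $0<\Lambda_n\le\rho$, condition \eqref{eq:constraint} holds with $\epsilon=2N\rho w\le\epsilon^*$.
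\end{proof}

Our second extension allows $f$ to be arbitrary near the grid points $\pi\in\prod_n\Theta_n$, as it is in \cite{GHKMO}. Let $B(\pi)$ be the open cube of radius $\delta$ about $\pi$. Since invariant sets can now be placed in any $B(\pi)$, we enlarge $\hF$ to a graph $\hF^\bullet$ in which every $\pi$ is a vertex with a self edge.

If $\pi$ is not a loop face, it is a new vertex, and we take the closure of $B(\pi)$ as its tile. In this case let $\pi^{\rm in}$ and $\pi^{\rm out}$ be the following loop faces adjacent to $\pi$. The cycles of $n\mapsto o(n,\pi_n)$ are collapsed. The other signs are chosen, inputs first, so that $s_nv_n(s)<0$ for $\pi^{\rm in}$ and $s_nv_n(s)>0$ for $\pi^{\rm out}$. We add the edges $\pi^{\rm in}\to\pi\to\pi^{\rm out}$.

\begin{prop}\label{prop:cubes}
Let $f$ be locally Lipschitz and satisfy \eqref{eq:constraint}, with $\epsilon=\epsilon^*$, outside the cubes $B(\pi)$. Then Theorem~\ref{thm:main} holds with $\hF^\bullet$ in place of $\hF$.
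\end{prop}

\begin{proof}
The results of Sections~\ref{sec:local} and~\ref{sec:tiles} apply to every solution segment that avoids the open cubes. Since $B(\pi)\subset\Int G(\pi)$ and $\pi$ is recurrent, (T1) and (T3) follow.

For (T2), cut the segment at its first visit to a closed cube and at its last visit to that same cube, and repeat with the remainder. Together with Proposition~\ref{prop:T1}, this reduces the claim to a segment on $[a,b]$, with $b-a\le\ell$, that avoids the open cubes. Such a segment cannot join two different cubes. Up to time reversal, the only new case is that $x(a)\in G(\sigma)$ for a loop face $\sigma$ and $x(b)\in G(\pi)$ for a new vertex $\pi$.

In this case $S=\{1,\dots,N\}$, every component $W$ has a cycle $C$, and $d(b)\le\delta$. As in the proof of Proposition~\ref{prop:T2}, $\sigma$ leads to $\sigma_{a''}$ for a good time $a''$. If $W\ne C$, then $b-a''\ge r-\delta\ge3(1+H)^N\delta$. Lemma~\ref{lem:back}, applied to $W\setminus C$ with $e=\delta$ and $w=2\delta$, shows that $\sigma_{a''}$ agrees with $\pi^{\rm in}$ on $W$. Thus $\sigma\leadsto\pi^{\rm in}\to\pi$.

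The distance bounds follow by applying \eqref{eq:speed} from the most recent visit to a tile. Finally, correcting the signs of $\pi^{\rm in}$ to those of $\pi^{\rm out}$, inputs first, uses only legal flips. At least one flip occurs, because some coordinate has no input. So the new vertices change neither reachability among loop faces nor recurrence of cells. Since $\cK(\pi^{\rm in})\subset\cK(\pi)$, Proposition~\ref{prop:same} remains valid, and (iii) follows as before.
\end{proof}

\section{A Counterexample in Dimension Seven}\label{sec:counter}

We show that the number six in Theorem~\ref{thm:main}(iii) cannot be increased. The example consists of a loop of length six and a seventh variable that changes the speeds in the loop without changing any of its signs. A solution spirals into the intersection of thresholds with two tokens and later leaves it with four.

\begin{thm}\label{thm:counter}
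For every $N\ge7$ there are a switching system in which no threshold targets its own variable, cells $\kappa^{(2)}$ and $\kappa^{(4)}$, and points $\xi^{(j)}\in\kappa^{(j)}$, with the following properties.
\begin{enumerate}
\item[(i)] Both cells are recurrent in $\cF$, and $\cF$ has no path from $\kappa^{(2)}$ to $\kappa^{(4)}$.
\item[(ii)] For every $\delta>0$ there is a $(\delta,0)$-constrained $f$ of class $C^\infty$ for which \eqref{eq:ode} has a periodic orbit passing within $\delta$ of both $\xi^{(2)}$ and $\xi^{(4)}$.
\end{enumerate}
\end{thm}

Such a system has no black walls. For small $\delta$ the periodic orbit meets the tiles of both cells. Hence the attractor of $\cF$ generated by $\kappa^{(2)}$ has no trapping region as in Theorem~\ref{thm:main}(iii). Moreover, in every Morse decomposition a single Morse set meets both tiles.

\begin{proof}
It suffices to take $N=7$, since uncoupled variables can be added. In the first three steps the index $n$ runs through $1,\dots,6$ modulo $6$.

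\emph{Step 1: an inward spiral.} Consider
\begin{equation}\label{eq:u}
\dot u_n=a_n^+\ \text{ if }u_{n-1}>0,\qquad \dot u_n=-a_n^-\ \text{ if }u_{n-1}<0.
\end{equation}
Let $a>1$ satisfy $a+1/a=59/2$, and put $b=1/(2a)\in(1/59,1/58)$. Take $(a_n^+,a_n^-)=(a,1)$ for all $n$, and let
\begin{align*}
P_0&=(1,\ \tfrac12-a,\ -14,\ -6,\ -2,\ 0),\\
P_1&=(b,\ 0,\ b-15,\ b-7,\ b-3,\ b-1),\\
P_2&=(0,\ \tfrac12,\ b-\tfrac{29}2,\ -7,\ -3,\ -1).
\end{align*}
A solution runs from $P_0$ to $P_1$ in time $1-b$ with velocity $(-1,a,-1,-1,-1,-1)$. It continues to $P_2$ in time $b$ with velocity
\[
w=(-1,a,a,-1,-1,-1).
\]
The choice of $a$ gives $b-\frac{29}2=\frac12(\frac12-a)$. So $P_2$ is one half of the cyclic shift of $P_0$. By symmetry and homogeneity the solution continues through shifted and halved copies of these two segments. It reaches the origin one time unit after $P_2$, and we let it rest there. After $P_2$ it satisfies $u_1\le2^{-6}$.

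\emph{Step 2: an excursion from the origin.} Let $q$ be the point of the segment $P_1P_2$ with $q_1=1/60$. Define $u(t)$ for $t\ge1$ to be the above solution with $u(1)=q$. Choose distinct $\zeta_1,\dots,\zeta_6<1$ close to $1$, and extend $u$ to $[0,1]$ as follows. For odd $n$, let $u_n$ be affine with slope $w_n$. For even $n$, let $u_n$ have slope $w_n$ on $[\zeta_n,1]$ and be affine on $[0,\zeta_n]$, with $u_n(0)=0$. Then $u$ has the signs $(+,+,-,-,-,-)$ on $(0,1]$, and $\dot u_n$ has the sign of $w_n$ there. Finally set
\[
u_n(-t)=(-1)^{n+1}u_n(t).
\]
Let $g_n=|\dot u_n(0+)|>0$. For almost every $t$ with $u(t)\ne0$, the curve $u$ satisfies \eqref{eq:u} with
\begin{equation}\label{eq:schedule}
(a_n^+,a_n^-)=\begin{cases}
(1,a)\text{ for odd }n,\ \ (a,1)\text{ for even }n,&t<-\zeta_n,\\
(g_n,g_n),&|t|<\zeta_n,\\
(a,1),&t>\zeta_n.
\end{cases}
\end{equation}
It vanishes for $|t|\ge121/60$. We have $u_1=61/60-|t|$ for $|t|\le61/60$, and $u_1\le1/64$ elsewhere. The signs of $u$ are $(+,-,-,+,-,+)$ on $(-61/60,0)$ and $(+,+,-,-,-,-)$ on $(0,61/60)$. These vectors have four and two cyclic sign changes, respectively.

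\emph{Step 3: the switching system.} Put $c=1/62$ and
\[
z(t)=e^{-\gamma t}u\bigl((e^{\gamma t}-1)/\gamma\bigr).
\]
Then $z$ satisfies \eqref{eq:u} with the additional term $-\gamma z_n$. The speeds change according to \eqref{eq:schedule} at twelve distinct \emph{switching times}. Fix $\gamma\in(0,1)$ so small that the following hold: $z=0$ outside $[-3,3]$; the set $\{z_1\ge c\}$ is an interval $[t_-,t_+]$ with all switching times in its interior; $z_1$ crosses $c$ transversally at $t_\pm$; and $z(t_-)$ and $z(t_+)$ have the two sign vectors above.

For $T>6$, extend $z$ periodically from $[-T/2,T/2]$. Let $y$ be the $T$-periodic solution of
\[
\dot y=\gamma_7\bigl(1+\mathbf 1_{\{z_1>c\}}-y\bigr).
\]
It takes values in $(1,2)$, increases strictly on $[t_-,t_+]$, and decreases strictly on the rest of the period. If first $T\to\infty$ and then $\gamma_7\to0$, the function $(y(t)-1)/\gamma_7$ tends uniformly on $[-3,3]$ to the length of $[t_-,t_+]\cap(-\infty,t]$. We can therefore fix $\gamma_7$ and $T$ so that, for each switching time $t_*$, the difference $y(t)-y(t_*)$ has the sign of $t-t_*$ on $[-3,3]$.

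Fix a large $\theta$ and define $\Sigma$ as follows.
\begin{itemize}
\item Each of $x_1,\dots,x_6$ has decay rate $\gamma$ and the threshold $\theta$, whose target is the next variable in the cycle.
\item The variable $x_1$ also has the threshold $\theta+c$, with target $7$. We set $\Lambda_7=2\gamma_7$ above it and $\Lambda_7=\gamma_7$ below it.
\item The variable $x_7$ has decay rate $\gamma_7$ and the twelve thresholds $y(t_*)$. Each targets the coordinate whose speeds change at $t_*$.
\item For $n\le6$ we set $\Lambda_n=\gamma\theta\pm a_n^\pm$, according to the sign of $x_{n-1}-\theta$. The speeds are given by the first, second or third line of \eqref{eq:schedule} when $x_7$ is below, between or above the two thresholds that target $n$.
\end{itemize}
For large $\theta$ this satisfies Definition~\ref{def:switch}. The curve $x(t)=(\theta+z_1,\dots,\theta+z_6,y)$ is Lipschitz, $T$-periodic and contained in $(0,\infty)^7$, and
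\[
g(t):=\dot x(t)+\Gamma x(t)\in F_0(x(t))\quad\text{for almost every }t.
\]
Where $z\ne0$ this holds by construction. Where $z=0$ it holds because $\gamma\theta$ lies between the two values $\gamma\theta\pm a_n^\pm$.

Let $\xi^{(4)}$ be a point of the curve shortly before $t_-$ and $\xi^{(2)}$ a point shortly after $t_+$. Let $\kappa^{(4)}$ and $\kappa^{(2)}$ be their cells. The loop formed by the thresholds $\theta$ borders both cells, and all its regimes are active with $\chi_n=1$. By Lemma~\ref{lem:tokens}, both cells are recurrent, and the number of cyclic sign changes of $(x_n-\theta)_{n\le6}$ does not increase along any edge of $\cF$. This proves (i).

\emph{Step 4: smoothing.} The closed curve $x$ is simple, because $y$ is strictly monotone on each of the arcs $\{z_1\ge c\}$ and $\{z_1<c\}$. Moreover, every time has a neighborhood on which $\dot y$ or $\dot z_1$ has one sign and is bounded away from zero. Convolve $x$ and $g$ in time with a smooth probability density of small support, obtaining $\tilde x$ and $\tilde g$. The local monotonicity persists on slightly smaller neighborhoods, and $\tilde x$ is uniformly close to $x$. So, if the support is small enough, $\tilde x$ is a smoothly embedded closed curve within $\delta$ of $x$. By linearity, and by convexity of the sets $F_{\delta/2}$,
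\[
\dot{\tilde x}+\Gamma\tilde x=\tilde g,\qquad \tilde g(t)\in F_{\delta/2}(\tilde x(t)).
\]

Take a tubular neighborhood of $\tilde x$ of radius less than $\delta/2$, and let $f^1$ equal $\tilde g(t)$ on the fiber through $\tilde x(t)$. Extend $\Lambda$ to $\R^7$ by prolonging the cells adjacent to the coordinate hyperplanes. Let $f^0$ be its convolution with a smooth probability density supported in the cube of radius $\delta$. At each point $\xi\in(0,\infty)^7$ where they are defined, $f^0(\xi)$ and $f^1(\xi)$ lie in the convex set $F_\delta(\xi)$. Joining them by a partition of unity, so that $f=f^1$ near the curve, gives a smooth $(\delta,0)$-constrained $f$. The curve $\tilde x$ is a periodic solution of \eqref{eq:ode}, which proves (ii).
\end{proof}

In this example the last and first lines of \eqref{eq:schedule} give $k^*=8/21$ and $k^*=118/21$, respectively. Thus $\hF$ has a capture with $k=2$ and a release with $k=4$, and it places both cells in one Morse set, as Theorem~\ref{thm:main} requires.

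\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:counter} identify the only way in which a sufficiently steep system can pass between the tiles of two cells that $\cF$ does not connect. A loop of length at least six must be drawn to the intersection of its thresholds, have its regime changed by other variables, and then be released. Condition \textbf{(L)} rules out any new connection of this kind, and $\hF$ accounts for all of them.

Several questions remain. First, $\delta^*$ is the outcome of worst-case estimates and is too small for practical use. It would be useful to know how the best bound depends on $N$. Second, the nonlinearities in Theorem~\ref{thm:counter} use the freedom inside the collars that the setting of \cite{GHKMO} permits, and they are not claimed to be monotone. We do not know whether $\cF$ can fail in the same way for Hill functions or ramp systems. Third, our trapping regions are defined through the flow, and we have not computed Conley indices. Determining the homotopy types of the regions $T_\cN$ from $\cN$ would make the homological methods of \cite{Rook} available for $\hF$ in every dimension.

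\end{document}
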